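\documentclass[fleqn, reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tl}{\triangleleft}

\title[Residual Finite-Dimensionality for Universal Hopf Algebras]
{Residual Finite-Dimensionality for \\ Universal Hopf Algebras}
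\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hopf algebra $\cB(E)$ of a non-degenerate bilinear form and the
universal cosovereign Hopf algebra $H(F)$ are residually finite-dimensional, for all
invertible matrices $E$ and $F$ over every field.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DVL}, Dubois-Violette and Launer attached to each invertible matrix $E$ the
universal Hopf algebra $\cB(E)$ preserving the bilinear form defined by $E$. About ten
years later, Bichon \cite{Bic01} introduced the universal cosovereign Hopf algebras
$H(F)$, which have every finitely generated cosemisimple Hopf algebra among their
quotients. For suitable complex matrices, these two families give the coordinate
algebras of the universal orthogonal and unitary compact quantum groups $O_Q^+$ and
$U_Q^+$ of Van Daele and Wang \cite{VDW}.

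A Hopf algebra $H$ is {\em residually finite-dimensional} (RFD) if its
finite-dimensional modules separate its elements. Equivalently, $H$ is in
non-degenerate duality with some Hopf algebra, as the quantized coordinate algebra
$\cO_q(G)$ is with the quantized enveloping algebra for generic $q$. Chirvasitu
\cite{Chi15,Chi20} proved that the coordinate algebras of $O_n^+$ and $U_n^+$ are RFD,
even by means of $*$-representations. His method was to generate a quantum group by
smaller ones, an idea also developed by Brannan, Collins and Vergnioux \cite{BCV}. The
recent preprint \cite{DS} treats $H(F)$ in the Kac case, and $\cB(E)$ for symmetric or
antisymmetric $E$, through residually nilpotent ideals. In all these results the
antipode is involutive. For $*$-representations this restriction cannot be avoided, by
a theorem of So\l tan \cite{Sol}.

We remove the restriction for ordinary representations: {\em over every field, $\cB(E)$
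and $H(F)$ are RFD for all invertible matrices $E$ and $F$}
(Theorems~\ref{mainB} and \ref{mainH}). Cosemisimplicity is not assumed.

Bichon \cite{Bic03} showed that $\cB(E)$ has the same tensor category of comodules as
some $\cO_q(SL_2)$, but the RFD property is not an invariant of this category
(Remark~\ref{notinvariant}). Brannan, Elzinga, Harris and Yamashita
\cite[Theorem~4.2]{BEHY} transfer it along a monoidal equivalence whose linking algebra
has a finite-dimensional representation. For $\cB(E)$ and $\cO_q(SL_2)$, that
hypothesis forces $E$ to have size $2$. We use instead a stronger property, defined by
Yetter--Drinfeld modules, which passes along every monoidal equivalence.

Section~2 fixes the notation and states the results that we quote. In Section~3 we prove
Theorem~\ref{transfer}, by which every Hopf algebra monoidally equivalent to
$\cO_q(GL_n)$, $\cO_q(SL_n)$ or $\cO_q(PGL_n)$ is RFD, for any $q$. In Section~4 we prove
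Theorem~\ref{generation}, a generation theorem that passes from $H(F_1)$ and $H(F_2)$ to
$H(F_1\oplus F_2)$. Section~5 combines the two.

\section{Preliminaries}

Algebras are unital, antipodes are bijective, and comodules are right comodules. We write
$\Delta(h)=h_{(1)}\otimes h_{(2)}$ and $\delta(z)=z_{(0)}\otimes z_{(1)}$.

\begin{definition}
An algebra over a field $k$ is {\bf residually finite-dimensional} (RFD) if its ideals
of finite codimension have zero intersection.
\end{definition}

A finite-dimensional representation over $\bar k$ of a finitely generated $k$-algebra is
defined over a finite extension of $k$. Such an algebra is therefore RFD as soon as its
extension of scalars to $\bar k$ is RFD. {\em From now on $k$ is algebraically closed, of
any characteristic, unless we say otherwise.}

The {\bf finite dual} $H^\circ$ of a Hopf algebra $H$ consists of the matrix coefficients
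of its finite-dimensional representations. It is closed under $f\mapsto f\circ S$ and
under the {\bf convolution} $f\star g=(f\otimes g)\Delta$. It acts on every comodule by
$f\cdot z=z_{(0)}f(z_{(1)})$. The algebra $H$ is RFD exactly when $H^\circ$ separates its
elements. In that case every $H^\circ$-invariant subspace of a comodule is a subcomodule.

\begin{examples} (cf. \cite{DVL,Bic01}) Let $E,F\in GL_n(k)$.

The {\bf Hopf algebra $\cB(E)$ of a bilinear form} is generated by the entries of an
$n\times n$ matrix $a$, subject to
\[
E^{-1}a^tEa=I=aE^{-1}a^tE .
\]

The {\bf universal cosovereign Hopf algebra $H(F)$} is generated by the entries of two
$n\times n$ matrices $u,v$, subject to
\begin{equation}\label{relations}
uv^t=I,\qquad v^tu=I,\qquad vFu^t=F,\qquad u^tF^{-1}v=F^{-1}.
\end{equation}

The coproduct is $\Delta(w_{ij})=\sum_l w_{il}\otimes w_{lj}$ for $w=a,u,v$. In $H(F)$ we
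have $S(u)=v^t$ and $S(v)=Fu^tF^{-1}$. Up to isomorphism, $H(F)$ is unchanged when $F$ is
conjugated or multiplied by a nonzero scalar. We denote by $X$ and $Y$ the
$H(F)$-comodules with bases $(x_j)$ and $(y_j)$ and coactions
\[
\delta(x_j)=\sum_i x_i\otimes u_{ij},\qquad \delta(y_j)=\sum_i y_i\otimes v_{ij}.
\]
Thus $Y$ is the dual of $X$. The {\bf even part} $H(F)_{++}$ is the Hopf subalgebra
generated by the products $u_{ij}v_{kl}$.
\end{examples}

A {\bf coquasitriangular form} on a Hopf algebra is a convolution invertible bilinear
form $r$ such that
\begin{gather}
r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\,r(a_{(2)},b_{(2)}),\label{cqt1}\\
r(ab,c)=r(a,c_{(1)})r(b,c_{(2)}),\qquad r(a,bc)=r(a_{(1)},c)r(a_{(2)},b).\label{cqt2}
\end{gather}
Then $r(Sa,Sb)=r(a,b)$, and $r'(a,b)=r(Sb,a)$ is another such form.

\begin{examples} (cf. \cite[Chapters 9 and 10]{KS}) Let $q\in k^*$, let
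$R\in M_n\otimes M_n$ be the standard $R$-matrix, and put $\hat R=PR$, where $P$ is the
flip. We normalize $R$ so that
\begin{equation}\label{hecke}
\hat R^2=1+(q-q^{-1})\hat R .
\end{equation}
The graded bialgebra $\cO_q(M_n)$ is generated by the entries of $T=(t_{ij})$, subject to
$\hat RT_1T_2=T_1T_2\hat R$. It is a domain with the Hilbert series of a polynomial ring
in $n^2$ variables. Its quantum determinant $D$ is central and group-like of degree $n$.
We put
\[
\cO_q(GL_n)=\cO_q(M_n)[D^{-1}],\qquad \cO_q(SL_n)=\cO_q(GL_n)/(D-1).
\]
The first Hopf algebra has a coquasitriangular form with $r(t_{ij},t_{kl})=R_{ik,jl}$.
Its part of degree zero is a Hopf subalgebra $\cO_q(PGL_n)$. The quotient map identifies
$\cO_q(PGL_n)$ with the part of degree zero of the $\mathbb Z/n$-graded algebra
$\cO_q(SL_n)$.
\end{examples}

Two Hopf algebras are {\bf monoidally equivalent} if their comodule categories are
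equivalent as $k$-linear monoidal categories.

\begin{theorem}\label{bichon}
{\rm (\cite{Bic03,Bic07}, \cite[Section 3]{Bic14})}
Let $E,F,F'$ be invertible matrices of sizes at least $2$.

{\rm (1)} If $q^2+\tr(E^tE^{-1})q+1=0$, then $\cB(E)$ is monoidally equivalent to
$\cO_q(SL_2)$.

{\rm (2)} If $\tr F=\tr F'$ and $\tr F^{-1}=\tr F'^{-1}$, then there is a monoidal
equivalence between $H(F)$ and $H(F')$ under which their comodules $X$ correspond.
\end{theorem}

A {\bf Yetter--Drinfeld module} over $H$ is a right module and comodule $Z$ such that
\begin{equation}\label{yd}
\delta(zh)=z_{(0)}h_{(2)}\otimes S(h_{(1)})z_{(1)}h_{(3)},\qquad z\in Z,\ h\in H .
\end{equation}
With the diagonal action and coaction, these form a monoidal category. It is the Drinfeld
center of the category of comodules (cf. \cite[XIII.5]{Kas}, \cite{Bic13}). Hence a
monoidal equivalence induces an equivalence of the categories of Yetter--Drinfeld modules,
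compatible with passing to the underlying comodules.

We write $H_{\ad}$ for the Yetter--Drinfeld module $H$ with right multiplication and the
coaction $h\mapsto h_{(2)}\otimes S(h_{(1)})h_{(3)}$. Its submodules are the
{\bf ad-invariant right ideals} of Woronowicz \cite{Wor}. By \eqref{yd}, evaluation at $1$
is a natural bijection
\begin{equation}\label{freeyd}
\Hom_{\rm YD}(H_{\ad},Z)\cong\{z\in Z:\delta(z)=z\otimes1\}=\Hom_{\rm comod}(k,Z).
\end{equation}

Finally we recall two normal forms. Choose decompositions $A=k1\oplus\mathring A$ and
$B=k1\oplus\mathring B$ of two algebras as vector spaces. The free product $A*B$ is the
direct sum of $k1$ and the alternating tensor products of $\mathring A$ and $\mathring B$.
In particular
\begin{equation}\label{normal}
A*k[t^{\pm1}]=\bigoplus_{l\geq0}\ \bigoplus_{\epsilon\in\{\pm1\}^l}
A_0\,t^{\epsilon_1}A_1\cdots t^{\epsilon_l}A_l ,
\end{equation}
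where $A_i=\mathring A$ if $0<i<l$ and $\epsilon_i=-\epsilon_{i+1}$, and $A_i=A$ otherwise.
Each summand is a copy of $A_0\otimes\dots\otimes A_l$. The next fact is well known.

\begin{proposition}\label{freeproduct}
If $A$ and $B$ are RFD, then so are $A*k[t^{\pm1}]$ and $A*B$.
\end{proposition}

\begin{proof}
A nonzero element of a free product involves only finite-dimensional subspaces of the
factors, which we take to contain $1$. It survives in the free product of any quotients
into which these subspaces inject. So we may assume that $A$ and $B$ are
finite-dimensional, and for the first assertion we may replace $k[t^{\pm1}]$ by
$k[s]/(s^N)$, where $s=t-1$. The algebra $A*k[s]/(s^N)$ is graded by the degree in $s$,
with finite-dimensional components, so it is RFD.

For the second assertion put $C=A\otimes B$. Then $A*B\subset C*C$. By \eqref{normal},
$C*C$ embeds in $C*k[t^{\pm1}]$, the two factors going to $C$ and $tCt^{-1}$.
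\end{proof}

\section{Finite-Dimensional Modules under Monoidal Equivalence}

The aim of this section is to strengthen the RFD property to a monoidal invariant, and to
verify the stronger property for the standard quantum groups.

\begin{definition}
A Hopf algebra is {\bf centrally RFD} if its ad-invariant right ideals of finite
codimension have zero intersection.
\end{definition}

By \eqref{freeyd}, this means that for every $h\neq0$ there is a coinvariant vector $z$ in a
finite-dimensional Yetter--Drinfeld module with $zh\ne0$.

\begin{lemma}\label{subalgebra}
Let $L$ be a Hopf subalgebra of $H$. If $H$ is centrally RFD, then so is $L$. The converse
holds when $H$ is finitely generated and projective as a left $L$-module.
\end{lemma}

\begin{proof}
For the first assertion, intersect the ideals with $L$.

For the converse, let $I\subset L$ be an ad-invariant right ideal of finite codimension.
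Then $IH$ is ad-invariant by \eqref{yd}, and $H/IH=(L/I)\otimes_LH$ is finite-dimensional.
Suppose that $h\in IH$ for all such $I$. Every left $L$-linear map $H\to L$ then sends $h$
into $\bigcap I=0$. Projectivity gives $h=0$.
\end{proof}

For $q=1$, the modules in the next proof are the spaces of jets at the identity matrix. The
use of \eqref{hecke} to add two quantum matrices goes back to Majid \cite{Maj}.

\begin{lemma}\label{GL}
For every $q\in k^*$, the Hopf algebras $\cO_q(GL_n)$, $\cO_q(PGL_n)$ and $\cO_q(SL_n)$ are
centrally RFD.
\end{lemma}

\begin{proof}
Put $A=\cO_q(M_n)$ and $H=\cO_q(GL_n)$, and view $A$ as a subcomodule of $H_{\ad}$. By
\eqref{cqt2}, the formula
\[
z\tl h=r(h_{(1)},z_{(1)})\,z_{(2)}\,r(z_{(3)},h_{(2)})
\]
defines a degree-preserving right action of $H$ on $A$. This action satisfies \eqref{yd}.
Indeed, two applications of \eqref{cqt1} turn the right side of \eqref{yd} into
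\begin{align*}
&r(h_{(2)},z_{(2)})\,r(z_{(4)},h_{(3)})\;z_{(3)}\otimes S(z_{(1)}h_{(1)})\,z_{(5)}h_{(4)}\\
&\quad=r(h_{(1)},z_{(1)})\,r(z_{(5)},h_{(4)})\;z_{(3)}\otimes S(h_{(2)}z_{(2)})\,h_{(3)}z_{(4)}
=\delta(z\tl h).
\end{align*}

We write operators on $A$ on the right. Define matrices of operators $\Lambda$ and $M$ by
$z\Lambda_{ij}=z\tl t_{ij}$ and $zM_{ij}=zt_{ij}$. Both $\Lambda_1\Lambda_2$ and $M_1M_2$
commute with $\hat R$. By \eqref{cqt2},
\[
(zt_{ij})\tl t_{kl}=\sum_{a,b,c,d} r(t_{kc},t_{ia})\,(z\tl t_{cd})\,t_{ab}\,r(t_{bj},t_{dl}).
\]
This says that $M_1\Lambda_2=\hat RW\hat R$, where $W=\Lambda_1M_2$. By \eqref{hecke},
\[
\hat R(W+\hat RW\hat R)=\hat RW+W\hat R+(q-q^{-1})\hat RW\hat R=(W+\hat RW\hat R)\hat R .
\]
So $(\Lambda+M)_1(\Lambda+M)_2$ commutes with $\hat R$. We obtain a right action of $A$ on
the vector space $A$ such that
\[
z\bullet t_{ij}=z\tl t_{ij}+zt_{ij}.
\]

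This action passes to the finite-dimensional comodule $Z_m=A/A_{>m}$. It is triangular for
the grading, with diagonal part $\tl$. Hence $D$ acts invertibly on $Z_m$, and $\bullet$
extends to an action of $H$.

The elements $h$ that satisfy \eqref{yd} for all $z\in Z_m$ form a subalgebra. It contains
the $t_{ij}$, because both $\tl$ and right multiplication satisfy \eqref{yd}. So it contains
$D$, and replacing $z$ by $z\bullet D^{-1}$ shows that it contains $D^{-1}$. Thus $Z_m$ is a
Yetter--Drinfeld module, and $1\in Z_m$ is coinvariant.

A nonzero element of $H$ has the form $aD^{-l}$ with $0\ne a\in A$. Let $m$ be the top degree
of $a$. Then $1\bullet a\in a+A_{<m}$ is nonzero in $Z_m$, and so is $1\bullet aD^{-l}$.
Therefore $H$ is centrally RFD.

Lemma~\ref{subalgebra} now gives the assertion for $\cO_q(PGL_n)$. The identities
$TS(T)=I=S(T)T$ show that $\cO_q(SL_n)$ is strongly $\mathbb Z/n$-graded. It is therefore
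finitely generated and projective over $\cO_q(PGL_n)$, and Lemma~\ref{subalgebra} applies
again.
\end{proof}

We call $H$ {\bf factorizable} if it has a coquasitriangular form $r$ such that every
$h\neq0$ admits an $a$ with $r(a_{(1)},h_{(1)})r(h_{(2)},a_{(2)})\neq0$. The ideals behind
the next lemma are familiar from the classification of bicovariant calculi \cite{BS}.

\begin{lemma}\label{factorizable}
A factorizable Hopf algebra is centrally RFD.
\end{lemma}

\begin{proof}
By \eqref{cqt1} and \eqref{cqt2}, every comodule is a Yetter--Drinfeld module for the action
$zh=z_{(0)}r(z_{(1)},h)$. The same holds with $r'$ in place of $r$. Let $V$ be a
finite-dimensional comodule with basis $(e_i)$ and matrix coefficients $a_{ij}$. Use $r$ on
$V$ and $r'$ on $V^*$. The vector $z=\sum_je_j\otimes e^j\in V\otimes V^*$ is coinvariant,
and
\[
zh=\sum_{i,j,l}r(a_{ij},h_{(1)})\,r(h_{(2)},a_{jl})\;e_i\otimes e^l .
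\]
Matrix coefficients span $H$, so for $h\ne0$ this is nonzero for some $V$.
\end{proof}

\begin{theorem}\label{transfer}
A Hopf algebra that is monoidally equivalent to a centrally RFD Hopf algebra is centrally
RFD, and hence RFD. This applies to every Hopf algebra monoidally equivalent to
$\cO_q(GL_n)$, to $\cO_q(SL_n)$, to $\cO_q(PGL_n)$, or to a Hopf subalgebra of a factorizable
Hopf algebra.
\end{theorem}

\begin{proof}
Let $\Theta$ be a monoidal equivalence from $H$-comodules to $K$-comodules. By
\eqref{freeyd} and the Yoneda lemma, $\Theta(H_{\ad})\cong K_{\ad}$ as Yetter--Drinfeld
modules, a fact due to Bichon \cite{Bic13}. So $\Theta$ identifies the lattices of
ad-invariant right ideals of $H$ and $K$. It preserves finite codimension, since a comodule
is finite-dimensional exactly when it has finite length. Hence $K$ is centrally RFD if $H$
is.

A right ideal $I\subset K$ of finite codimension contains the annihilator of $K/I$, which is
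a two-sided ideal of finite codimension. So $K$ is RFD. The last assertion follows from
Lemmas~\ref{subalgebra}, \ref{GL} and \ref{factorizable}.
\end{proof}

\section{Generating $H(F)$ from Its Diagonal Blocks}

Theorem~\ref{transfer} will reach only the even part of $H(F)$, and only when
$\tr F=\tr F^{-1}$ after rescaling. Here we show that the even part suffices, and that the
RFD property passes from $H(F_1)$ and $H(F_2)$ to $H(F_1\oplus F_2)$. We write $H=H(F)$.

Put $V_m=(X\otimes Y)^{\otimes m}$. Let $H_m$ be the span of its matrix coefficients
$(\xi\otimes\id)\delta(z)$, where $\xi\in V_m^*$ and $z\in V_m$. These spaces increase to
$H_{++}$. Let $Q_m$ be the quotient comodule of $V_m$ obtained by imposing, in any two
adjacent positions, the relations
\begin{equation}\label{cups}
\sum_i x_iy_i=0,\qquad \sum_{i,j}F_{ij}\,y_ix_j=0 .
\end{equation}
Using the dual bases, let $Q_m'$ be the quotient of $V_m^*$ defined in the same way by
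\begin{equation}\label{caps}
\sum_i y^ix^i=0,\qquad \sum_{i,j}(F^{-1})_{ij}\,x^iy^j=0 .
\end{equation}

The next lemma applies Bergman's diamond lemma \cite{Ber} in the manner of \cite{Bic07}. We
prove it because we need it over a polynomial ring.

\begin{lemma}\label{basis}
Let $n\geq2$, and let $F$ be an invertible lower triangular matrix over a commutative ring.
Then $H$ is a free module, with basis the monomials having no subword of the form
\begin{equation}\label{leading}
u_{in}v_{jn},\qquad v_{ni}u_{nj},\qquad v_{i1}u_{j1},\qquad u_{1i}v_{1j}.
\end{equation}
The module $Q_m$ is free on the words avoiding $x_ny_n$ and $y_1x_1$. For $m\geq1$, taking
matrix coefficients gives an isomorphism $Q_m'\otimes Q_m\cong H_m/H_{m-1}$.
\end{lemma}

\begin{proof}
The {\em column word} of a monomial is obtained by replacing $u_{ij},v_{ij}$ with
$x_j,y_j$. Its {\em row word} is obtained by replacing them with $x^i,y^i$. Put
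\[
x_1<\dots<x_n,\quad y_n<\dots<y_1,\quad x^n<\dots<x^1,\quad y^1<\dots<y^n .
\]
Order monomials by length. Among monomials with the same pattern of $u$'s and $v$'s, compare
first the row words and then the column words lexicographically.

Write the relations \eqref{relations} as $\rho^1=\dots=\rho^4=0$, where $\rho^1=uv^t-I$ and
so on. Their entries have the leading monomials \eqref{leading}, in that order, with
invertible coefficients. The ambiguities are listed below, each with an identity of the free
algebra:
\begin{align*}
&u_{1n}v_{1n}: && \textstyle\sum_{i,j}(F^{-1})_{ij}\rho^1_{ij}=\sum_i\rho^4_{ii},\\
&v_{n1}u_{n1}: && \textstyle\sum_{i,j}F_{ij}\rho^2_{ij}=\sum_i\rho^3_{ii},\\
&u_{in}v_{nn}u_{nj}: && (\rho^1u)_{ij}=(u\rho^2)_{ij},\\
&v_{ni}u_{nn}v_{jn}: && (\rho^2v^t)_{ij}=(v^t\rho^1)_{ij},\\
&u_{1i}v_{11}u_{j1}: && (\rho^4Fu^t)_{ij}=(u^tF^{-1}\rho^3)_{ij},\\
&v_{i1}u_{11}v_{1j}: && (\rho^3F^{-1}v)_{ij}=(vF\rho^4)_{ij}.
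\end{align*}
On each side of each identity, exactly one summand has the ambiguous word as its leading
monomial. The other summands have smaller leading monomials. So all ambiguities are
resolvable relative to the order, and \cite[Theorem~1.2]{Ber} gives the basis of $H$.

The leading words of \eqref{cups} are $x_ny_n$ and $y_1x_1$. Those of \eqref{caps} are
$y^nx^n$ and $x^1y^1$. Neither pair has an overlap, so we obtain bases of $Q_m$ and $Q_m'$.
The map $Q'_m\otimes Q_m\to H_m/H_{m-1}$ is well defined by \eqref{relations}, and it takes
basis to basis.
\end{proof}

The embedding in the next proof is a form of Banica's free complexification \cite{Ban}.

\begin{lemma}\label{even}
If $H_{++}$ is RFD, then $H$ is RFD.
\end{lemma}

\begin{proof}
We first show that every finite-dimensional representation $\rho:H_{++}\to\End Z$ extends to
$H$. Since $v^t=u^{-1}$, the map $C\mapsto(\id\otimes\rho)(uCv^t)$ is a unital homomorphism
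$M_n\to M_n\otimes\End Z$. By the Skolem--Noether theorem it has the form
$C\mapsto U(C\otimes1)U^{-1}$. Define $V$ by $V^t=U^{-1}$. Then
$U_{ij}V_{kl}=\rho(u_{ij}v_{kl})$, so $U^t(F^{-1}VF)=I$. A one-sided inverse in
$M_n\otimes\End Z$ is two-sided, which gives $VFU^t=F$. Thus $U$ and $V$ satisfy
\eqref{relations}.

Let $H_{--}$, $H_{+-}$ and $H_{-+}$ be the spans of the monomials with patterns $(vu)^m$,
$u(vu)^m$ and $v(uv)^m$ respectively, where $m\geq0$. Extend a separating family of
representations of $H_{++}$ to $H$, add the counit, and take the product. This is a
homomorphism $\pi$ from $H$ to an RFD algebra $A$, and it is injective on $H_{++}$. It is
then injective on all four spaces $H_{ab}$. Indeed, multiplying by entries of $u$ on the left
and entries of $v$ on the right, as needed, maps $H_{ab}$ into $H_{++}$, and $v^tu=I$
recovers an element from these products.

Let $\mathring A$ be the kernel of the coordinate of $A$ given by the counit. Put
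$\mathring H_{aa}=H_{aa}\cap\ker\varepsilon$, and put $\mathring H_{ab}=H_{ab}$ for $a\neq b$.
Then $H$ is spanned by $1$ and the products
\begin{equation}\label{blocks}
h_1\cdots h_l,\qquad h_i\in\mathring H_{a_ib_i},\quad b_i\neq a_{i+1}.
\end{equation}
To see this, cut a monomial between any two consecutive $u$'s and any two consecutive $v$'s.
Then split off the scalar parts of the even blocks, and use induction on the number of
blocks.

Define $\pi_t:H\to A*k[t^{\pm1}]$ by $u_{ij}\mapsto\pi(u_{ij})t$ and
$v_{ij}\mapsto t^{-1}\pi(v_{ij})$. The image of \eqref{blocks} is
\[
\pi(h_1)\,t^{a_2}\,\pi(h_2)\cdots t^{a_l}\,\pi(h_l),\qquad t^{\pm}:=t^{\pm1},
\]
preceded by $t^{-1}$ if $a_1=-$, and followed by $t$ if $b_l=-$. This is in the normal form
\eqref{normal}, since $\pi(\mathring H_{aa})\subset\mathring A$. The sequence of exponents
determines the sequence $(a_i,b_i)$, up to the presence of a first or last block of type
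$++$. The corresponding end coefficient lies in $\mathring A$ if such a block is present, and
equals $1$ if it is absent. So the tensor products of the spaces $\mathring H_{a_ib_i}$,
together with $k1$, map injectively onto independent subspaces. Hence $\pi_t$ is injective,
and Proposition~\ref{freeproduct} applies.
\end{proof}

For every $C\in M_n(k)$, the assignment
\[
u_{ij}\mapsto\begin{pmatrix}F_{ji}&C_{ij}\\0&\delta_{ij}\end{pmatrix},\qquad
v_{ij}\mapsto\begin{pmatrix}(F^{-1})_{ij}&-(C^tF^{-1})_{ij}\\0&\delta_{ij}\end{pmatrix}
\]
respects \eqref{relations}. Let $\chi$ and $\partial_C$ be the upper left and upper right
coefficients of this representation. They belong to $H^\circ$, and
\[
\partial_C(ab)=\chi(a)\partial_C(b)+\partial_C(a)\varepsilon(b).
\]

Suppose for the moment that $F$ is diagonal, and let $C=e_{ji}$ be a matrix unit with
$i\neq j$. Then $\partial_C$ sends a word of $V_m$ to a sum, with nonzero coefficients, over
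all ways of replacing one letter $x_i$ by $x_j$ or one letter $y_j$ by $y_i$. Let $\Gamma$ be
the free product of $n$ groups of order two, with generators $s_1,\dots,s_n$. Sending both
$u$ and $v$ to $\diag(s_1,\dots,s_n)$ defines a Hopf algebra map $H\to k\Gamma$. It grades
$Q_m$ by $\Gamma$, the letters $x_i$ and $y_i$ having degree $s_i$.

\begin{lemma}\label{tree}
Let $n\geq3$, and let $F$ be diagonal. Let $N\subset Q_m$ be a nonzero $\Gamma$-graded
subspace that is invariant under all $\partial_C$. Then $N$ contains every word in which
consecutive indices are distinct.
\end{lemma}

\begin{proof}
We identify the words of $V_m$ with the walks of length $2m$ that start at the identity $e$ in
the Cayley tree of $\Gamma$. The degree of a word is the endpoint of its walk. The relations
\eqref{cups} say that, at each vertex $p$, a combination of the $n$ subwalks $p\to ps_i\to p$
vanishes. All coefficients of this combination are nonzero.

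A {\em marking} assigns to each vertex $p$ a neighbor $c(p)$, with $c(c(p))\neq p$. A walk is
{\em $c$-reduced} if it has no subwalk $p\to c(p)\to p$. We claim that the $c$-reduced walks
form a basis of $Q_m$ for every marking. They span, by lexicographic induction with the marked
edge placed last at each vertex. The number $d_l$ of $c$-reduced walks of length $l$
satisfies
\begin{equation}\label{count}
d_0=1,\qquad d_1=n,\qquad d_l=nd_{l-1}-d_{l-2},
\end{equation}
so it does not depend on $c$. The basis of Lemma~\ref{basis} comes from a marking, namely
$c(p)=ps_n$ for $|p|$ even and $c(p)=ps_1$ for $|p|$ odd. This proves the claim.

Choose a nonzero homogeneous $z\in N$ whose degree $g$ has the largest possible length. We
show that $|g|=2m$. Suppose that $|g|<2m$.

Root the tree at $e$. Every vertex has at least two children, so we can choose a marking for
which $c(p)$ is always a child of $p$ outside the geodesic $[e,g]$. Expand $z$ in $c$-reduced
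walks, and let $\Sigma$ be the set of walks that occur. Each of them has a step towards the
root, hence a subwalk $p\to p'\to p$ in which $p'$ is a child of $p$. Among all such subwalks
of walks in $\Sigma$, fix one with $|p'|$ maximal. Put $o=c(p)$, so that $o\ne p'$. The walks
in $\Sigma$ have two properties.

(a) {\em They have no step towards the root from a vertex of length greater than $|p'|$.}
Otherwise the beginning of the run of such steps would contradict maximality.

(b) {\em They do not visit $o$.} Since $o\notin[e,g]$, a walk that enters $o$ from $p$ must
later return to $p$. By (a) it returns at once, so it is not $c$-reduced.

Write $p'=ps_a$ and $o=ps_b$, and put
\[
p''=p's_b,\qquad \gamma=p's_bs_ap'^{-1}=ps_as_bp^{-1}.
\]
Then $p''$ is a child of $p'$, and $\gamma p=p''$ and $\gamma o=p'$.

One of the operators $\partial_C$ replaces the label $a$ by $b$ on steps leaving vertices of
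the parity of $p'$, and replaces $b$ by $a$ on steps leaving the other vertices. Let
$z'\in N$ be the component of degree $\gamma g$ of $\partial_C\cdot z$. A replacement on a
step leaving $w$ moves the endpoint to $ws_bs_aw^{-1}g$ in the first case, and to
$ws_as_bw^{-1}g$ in the second. The centralizer of $s_as_b$ in $\Gamma$ is
$\langle s_as_b\rangle$. So the steps that contribute to $z'$ are exactly the steps along the
line $p\langle s_a,s_b\rangle$ in the direction
\[
\cdots\to p''\to p'\to p\to o\to\cdots .
\]
By (a) and (b), the only such step that occurs in $\Sigma$ is $p'\to p$. Hence $z'$ is a
nonempty sum, with nonzero coefficients, of the walks
\begin{equation}\label{newwalks}
\alpha\,(p'\to p'')\,(\gamma\beta),\qquad\text{where }\ \alpha\,(p'\to p)\,\beta\in\Sigma .
\end{equation}

By (a), $\alpha$ visits no child of $p'$. By (b), $\gamma\beta$ avoids $p'$, so it stays in
the subtree $\mathcal T$ formed by $p''$ and its descendants. Each walk \eqref{newwalks}
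therefore crosses the edge $p'p''$ exactly once. It determines $\alpha$ and $\beta$, so these
walks are distinct.

Define a new marking $c'$ as follows. On $\mathcal T$ put $c'(w)=\gamma c(\gamma^{-1}w)$. Let
$c'(p')$ be a child of $p'$ other than $p''$. At all other vertices put $c'=c$. This is a
marking, and all the walks \eqref{newwalks} are $c'$-reduced. Thus $z'\neq0$. But
$\gamma g\in\mathcal T$, so
\[
|\gamma g|=|p''|+\operatorname{dist}(\gamma p,\gamma g)=|p|+2+\operatorname{dist}(p,g)>|g| .
\]
This contradicts the choice of $z$.

So $|g|=2m$, and $z$ is a multiple of a single word with distinct consecutive indices. If a
second word of this kind differs from it in one position, then it also lies in $N$: apply a
suitable $\partial_C$ and take a homogeneous component. Since $n\geq3$, any two such index
sequences are joined by changes of this kind. This follows by induction on the length: before
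changing the next-to-last index from $a$ to $b$, make the last index different from both.
\end{proof}

Now let $F=F_1\oplus F_2$, with both blocks lower triangular and of positive size. Setting the
off-diagonal blocks of $u$ and $v$ to zero defines a surjection of Hopf algebras
\[
H\longrightarrow L:=H(F_1)*H(F_2).
\]
Consider the words of $V_m$ in which every $x$ has its index in the first block and every $y$
has its index in the second. The coordinate projection onto their span kills the relations
\eqref{cups}, so it defines a map $\psi$ on $Q_m$. Define $\bar\psi$ on $Q_m$ with the two
blocks interchanged. Define $\psi'$ on $Q'_m$ in the same way as $\psi$.

\begin{lemma}\label{degeneration}
Let $n\geq3$ and $m\geq1$. Let $N\subset Q_m$ be a nonzero $L$-subcomodule that is invariant
under all $\partial_C$. Then $\psi(N)\neq0$ and $\bar\psi(N)\neq0$.
\end{lemma}

\begin{proof}
If $F$ is diagonal, then $H\to k\Gamma$ factors through $L$, so $N$ is $\Gamma$-graded. By
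Lemma~\ref{tree}, $N$ contains $(x_1y_n)^m$ and $(x_ny_1)^m$, and we are done.

In general, suppose that $\psi(N)=0$; the argument for $\bar\psi$ is the same. Put
$d=\diag(\tau,\tau^2,\dots,\tau^n)$, where $\tau$ is an indeterminate. The matrix
$F(\tau)=dFd^{-1}$ is invertible and lower triangular over $k[\tau]$, and $F(0)$ is diagonal.
Let $\tilde Q$ and $\tilde L$ be the versions of $Q_m$ and $L$ defined by $F(\tau)$ over
$k[\tau]$. They are free $k[\tau]$-modules by Lemma~\ref{basis}, a block of size one
contributing a Laurent polynomial ring to $\tilde L$.

Over $k(\tau)$, the matrices $d^{-1}ud$ and $dvd^{-1}$ identify $H(F)$ with $H(F(\tau))$. This
identification rescales the basis vectors $x_i$ and $y_i$. It preserves the block structure
and the span of the $\partial_C$. So we may form
\[
\tilde N=(N\otimes k(\tau))\cap\tilde Q .
\]
This is a nonzero direct summand of $\tilde Q$. It is killed by $\psi$ and invariant under the
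operators $\partial_C$ of $F(\tau)$, for $C\in M_n(k)$. The map
$\tilde N\to(\tilde Q/\tilde N)\otimes\tilde L$ induced by the coaction vanishes over
$k(\tau)$. Its target is torsion-free, so it vanishes. Thus $\tilde N$ is an
$\tilde L$-subcomodule. Its reduction at $\tau=0$ contradicts the diagonal case.
\end{proof}

\begin{theorem}\label{generation}
Let $F=F_1\oplus F_2$ have size $n\geq3$. If $H(F_1)$ and $H(F_2)$ are RFD, then $H(F)$ is
RFD.
\end{theorem}

\begin{proof}
We may take $F_1$ and $F_2$ lower triangular. By Proposition~\ref{freeproduct}, $L$ is RFD. So
every $H^\circ$-submodule of $Q_m$ is an $L$-subcomodule. By Lemma~\ref{degeneration}, for
$m\geq1$ neither $\psi$ nor $\bar\psi$ vanishes on a nonzero $H^\circ$-submodule of $Q_m$.

The algebra $H^\circ$ acts on $Q'_m$ on the right, by transposition. Reverse the words of
$V_m^*$ and substitute
\[
x^j\mapsto y_j,\qquad y^j\mapsto\sum_iF_{ji}x_i .
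\]
By the formulas for $S(u)$ and $S(v)$, this is an isomorphism from the dual comodule $V_m^*$ to
$V_m$. It takes \eqref{caps} to \eqref{cups}, so it induces a bijection $Q'_m\to Q_m$. This
bijection takes right $H^\circ$-submodules to left ones, and it takes $\ker\psi'$ to
$\ker\bar\psi$. Hence $\psi'$ vanishes on no nonzero right $H^\circ$-submodule of $Q'_m$.

Let $J\subset H$ be the joint kernel of the elements of $H^\circ$. Since $H^\circ$ is closed
under convolution, $J$ is invariant under $(f\otimes\id)\Delta$ and $(\id\otimes f)\Delta$ for
all $f\in H^\circ$. Suppose that $J\cap H_{++}\neq0$. Take the least $m$ with $J\cap H_m\neq0$;
then $m\geq1$. The image of $J\cap H_m$ in
\[
H_m/H_{m-1}\cong Q_m'\otimes Q_m
\]
is nonzero, and it is invariant under the action of $H^\circ$ on each factor. By acting on the
second factor, we find an element of this image that is not killed by $\id\otimes\psi$. By then
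acting on the first factor, we find $h\in J\cap H_m$ whose class $\bar h$ satisfies
$(\psi'\otimes\psi)(\bar h)\neq0$.

Let $\mathring L_i\subset H(F_i)$ be a complement of $k1$ that contains the generators. In the
normal form of $L$, consider the component of the image of $h$ in
$(\mathring L_1\otimes\mathring L_2)^{\otimes m}$. A monomial of $H_m$ contributes to it only if
it has length $2m$, all its $u$'s lie in the first diagonal block, and all its $v$'s lie in the
second. The generators of each $H(F_i)$ are linearly independent. So this component identifies
with $(\psi'\otimes\psi)(\bar h)$, and $h$ has nonzero image in $L$. This is impossible, since
$h\in J$ and $L$ is RFD.

Therefore $J\cap H_{++}=0$. So $H_{++}$ is RFD, and Lemma~\ref{even} completes the proof.
\end{proof}

\section{Residual finite-dimensionality for \\ the Hopf algebras $\cB(E)$ and $H(F)$}

We can now prove the two main theorems. As explained in Section~2, we may extend scalars to the
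algebraic closure in their proofs.

\begin{theorem}\label{mainB}
$\cB(E)$ is RFD for every field $k$ and every $E\in GL_n(k)$.
\end{theorem}

\begin{proof}
For $n=1$ the algebra has dimension two. For $n\geq2$, combine Theorem~\ref{bichon}(1) with
Theorem~\ref{transfer}.
\end{proof}

\begin{lemma}\label{normalized}
If $n\geq2$ and $\tr F=\tr F^{-1}$, then $H(F)$ is RFD.
\end{lemma}

\begin{proof}
Choose $q$ with $q+q^{-1}=\tr F$. Let $F_q$ be the diagonal matrix with entries $q$ and
$q^{-1}$, in the order for which $u\mapsto T$, $v\mapsto S(T)^t$ defines a Hopf algebra map
$H(F_q)\to\cO_q(SL_2)$.

This map restricts to an isomorphism $H(F_q)_{++}\cong\cO_q(PGL_2)$ (cf. \cite{Bic07}). Indeed,
it takes $H(F_q)_m$ onto the image of the part of degree $2m$ of $\cO_q(M_2)$. That image has
dimension $\binom{2m+3}{3}$. By Lemma~\ref{basis}, $H(F_q)_m$ has dimension
$\sum_{j=0}^m(2j+1)^2$, which is the same number.

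The comodules over the even part are the subquotients of direct sums of tensor powers of
$X\otimes Y=X\otimes X^*$. So the equivalence of Theorem~\ref{bichon}(2) restricts to a
monoidal equivalence between $H(F)_{++}$ and $H(F_q)_{++}$. By Theorem~\ref{transfer},
$H(F)_{++}$ is RFD. Now apply Lemma~\ref{even}.
\end{proof}

\begin{theorem}\label{mainH}
$H(F)$ is RFD for every field $k$ and every $F\in GL_n(k)$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$ we have $H(F)=k[t^{\pm1}]$. For $n=2$, rescale $F$ so that
$\det F=1$. Then $\tr F=\tr F^{-1}$, and Lemma~\ref{normalized} applies.

Let $n\geq3$. If $F$ has a single Jordan block, we rescale it to be unipotent, and
Lemma~\ref{normalized} applies again. Otherwise $F$ is conjugate to a direct sum of two smaller
matrices. The induction hypothesis and Theorem~\ref{generation} then give the result.
\end{proof}

\begin{corollary}
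The following complex Hopf algebras are RFD as algebras.

{\rm (1)} The coordinate algebras of all the compact quantum groups $O_Q^+$ and $U_Q^+$.

{\rm (2)} Every Hopf algebra monoidally equivalent to a Hopf subalgebra of $\cO_q(G)$, where $G$
is simply connected and semisimple, $q>0$ and $q\neq1$.
\end{corollary}

\begin{proof}
The algebras in (1) have the form $\cB(E)$ or $H(F)$. For (2), $\cO_q(G)$ is factorizable
\cite[Chapter~3]{VY}, so Theorem~\ref{transfer} applies.
\end{proof}

\begin{remark}\label{notinvariant}
The RFD property alone is not a monoidal invariant. Let $G\subset GL_2(\mathbb C)$ be the group
of monomial matrices, and let $q\in\mathbb C^*$ have infinite order. On the character group of
the diagonal torus, take the bicharacter with $\theta(e_1,e_2)=q$ and $\theta(e_i,e_j)=1$
otherwise. The twist of $\cO(G)$ by $\theta$ is monoidally equivalent to the RFD algebra
$\cO(G)$. Its direct factor corresponding to the antidiagonal matrices contains invertible
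elements with $t_{12}t_{21}=q^2t_{21}t_{12}$. Taking determinants shows that this factor has no
nonzero finite-dimensional module.
\end{remark}

\begin{problem}
A Hopf algebra is inner linear if it has a single finite-dimensional representation whose kernel
contains no nonzero Hopf ideal. This is stronger than being RFD. For which $E$, $F$ and $k$ are
$\cB(E)$ and $H(F)$ inner linear?
\end{problem}

\begin{problem}
Suppose that $H$ is finitely generated and that every Hopf algebra monoidally equivalent to $H$
is RFD. Theorem~\ref{transfer} gives a sufficient condition for this in terms of the comodule
category. Is there a condition of the same kind that is also necessary?
\end{problem}

\end{document}
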